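\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\usepackage{hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vel}{\bm{v}}
\newcommand{\J}{\bm{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ph}{\widehat{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stationary mixtures with little or no cold pressure]{Existence analysis of stationary compressible heat-conducting mixtures with linear, sublinear, or vanishing cold pressure}
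\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady compressible Navier--Stokes--Fourier system for reacting mixtures with cross-diffusion and different molar masses is considered in three dimensions for large data. The pressure behaves like $\rho\theta+\rho^\gamma$, and the heat conductivity grows like $\theta^\beta$. Bul\'{\i}\v{c}ek, J\"ungel, Pokorn\'y, and Zamponi obtained variational entropy solutions for $\gamma>3/2$, $\beta>2/3$ and weak solutions for $\gamma>5/3$, $\beta>1$. Both results are extended, with the same bounds on $\beta$, to all $\gamma\ge1$ and even to $\gamma>5/6+1/(9\beta)$. The cold pressure $\rho^\gamma$ can be omitted if the conductivity is sufficiently singular at zero temperature. For ideal gases with positive bulk viscosity and conductivity $\theta^{-\beta_0}+\theta^\beta$, $\beta\ge2$, weak sequential compactness holds if $\beta_0>1$ and fails if $\beta_0<1$. The proof also gives weak solutions to the steady isothermal Navier--Stokes equations with slip boundary conditions. The main estimates come from testing the momentum balance with gradients of convex functions.
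\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study steady flows of a viscous, compressible, heat-conducting mixture of $N\ge 1$ reacting components in the model of Bul\'{\i}\v{c}ek, J\"ungel, Pokorn\'y, and Zamponi \cite{BJPZ}. The pressure in this model behaves like $\rho\theta+\rho^\gamma$. The first term is the ideal gas law. The second one, the cold pressure, is added to obtain estimates. The main theorem of \cite{BJPZ} needs $\gamma>3/2$, and $\gamma>5/3$ if the total energy balance is to hold locally. Even for a single fluid, this balance was known only for $\gamma>5/4$. We ask how much cold pressure is really needed. It turns out that linear growth is more than enough, but that the term cannot simply be dropped from the compactness theory.

\subsection{Balance equations}

The partial mass densities $\rho_i$, the velocity $\vel$, and the temperature $\theta$ satisfy, in a bounded domain $\Omega\subset\R^3$,
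\begin{align}
 \diver(\rho_i\vel+\J_i)&=r_i,\quad i=1,\ldots,N, \label{1.mass}\\
 \diver(\rho\vel\otimes\vel-\St)+\na p&=\rho\bm b, \label{1.mom}\\
 \diver(\rho E\vel+\bm Q-\St\vel+p\vel)&=\rho\bm b\cdot\vel. \label{1.ener}
\end{align}
Here $\rho=\sum_i\rho_i$ is the total density, $E=e+|\vel|^2/2$ the specific total energy, and $\bm b$ a given force. With the exterior unit normal $\bm\nu$, the boundary conditions and the mass constraint read
\begin{gather}
 \vel\cdot\bm\nu=0,\quad (\I-\bm\nu\otimes\bm\nu)(\St\bm\nu+\alpha_1\vel)=\bm0\quad\mbox{on }\pa\Omega,\label{1.slip}\\
 \J_i\cdot\bm\nu=0,\quad \bm Q\cdot\bm\nu=\alpha_2(\theta-\theta_0)\quad\mbox{on }\pa\Omega,\label{1.bc}\\
 \int_\Omega\rho\,dx=\overline\rho\,|\Omega|. \label{1.int}
\end{gather}

\subsection{Notation}

Vectors in $\R^3$ are bold, and vectors in $\R^N$ carry an arrow. We set $\R_+=(0,\infty)$, $\vec1=(1,\ldots,1)$, and $\R^N_0=\{\vec1\}^\perp$, and $\Pi$ is the orthogonal projection onto $\R^N_0$. The norm of $L^\ell(\Omega)$ is $\|\cdot\|_\ell$, and $\ell'=\ell/(\ell-1)$. A sequence is \emph{bounded in $L^{\ell+}$} if it is bounded in $L^{\ell+\eta}(\Omega)$ for some $\eta>0$. The subscript in $H^1_{\bm\nu}$ and $W^{1,\infty}_{\bm\nu}$ indicates vector fields on $\Omega$ with zero normal trace.

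\subsection{Constitutive equations}

The {\bf free energy density} $h(\vec\rho,\theta)$ determines the chemical potentials, the pressure, the internal energy, and the entropy:
\begin{equation}\label{1.p}
 \mu_i=\frac{\pa h}{\pa\rho_i},\quad p=\vec\rho\cdot\vec\mu-h,\quad \rho e=h-\theta\pa_\theta h,\quad \rho s=-\pa_\theta h.
\end{equation}
Diffusion and reactions depend on $\vec\mu$ only through the relative potentials $\vec z=\Pi(\vec\mu/\theta)$. The {\bf viscous stress}, {\bf heat flux}, {\bf diffusion fluxes}, and {\bf reaction terms} are
\begin{equation}\label{1.flux}
\begin{aligned}
 \St&=2\lambda_1(\theta)\big(\mathbb D(\vel)-\tfrac13\diver\vel\,\I\big)+\lambda_2(\theta)\diver\vel\,\I, &
 \bm Q&=-\kappa(\theta)\na\theta-\sum_iM_i\na z_i,\\
 \J_i&=-\sum_jM_{ij}\na z_j-M_i\na\frac1\theta, & r_i&=r_i(\vec z,\theta),
\end{aligned}
\end{equation}
where $\mathbb D(\vel)$ is the symmetric gradient and $M_{ij}$, $M_i$ depend on $(\vec\rho,\theta)$. The {\bf entropy flux} and the {\bf entropy production} then equal
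\begin{align*}
 \bm{\mathcal J}&=\rho s\vel-\sum_iz_i\J_i+\frac{\bm Q}\theta,\\
 \Xi&=\sum_{i,j}M_{ij}\na z_i\cdot\na z_j+\kappa(\theta)|\na\log\theta|^2+\frac{\St:\na\vel}\theta-\vec r\cdot\vec z.
\end{align*}

\subsection{Hypotheses}

We fix exponents $\gamma\ge0$, $\beta>2/3$, $\beta_0\ge0$ and put
\begin{equation}\label{1.exp}
 q=\frac{6\beta}{3\beta+2},\quad \gamma_*=\frac56+\frac1{9\beta},\quad \tau_*=\min\Big\{2,\,3-\frac2\beta\Big\}.
\end{equation}
Thus $1<q<2$, $\gamma_*=1-1/(3q')<1$, and $\tau_*=\min\{2,6/q'\}$. We also put $\ell_*=1/\gamma_*$ if $\gamma\le3/2$, and $\ell_*=\max\{1/\gamma_*,\min\{q,3-3/\gamma\}\}$ otherwise. Growth conditions are expressed through the functions
\begin{gather*}
 \omega=\theta^{-\beta_0/2}+|\log\theta|+\theta^{\beta/2},\qquad g=1+\lambda_2(\theta)/\theta,\\
 \G=(1+p)^{\ell_*-\zeta}+(1+p)\,\omega^{\tau_*-\zeta}+\omega^{6-\zeta},\qquad
 \Hc=\G^{5/6}+\big(\rho\,\omega^{\tau_*-\zeta}\G\big)^{1/2},
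\end{gather*}
where $\zeta\in(0,\tau_*/2)$ is fixed but may be arbitrarily small. Below, $c$ and $C$ are positive constants.

\begin{itemize}
\item[(H1)] \emph{Domain:} $\Omega$ is a bounded $C^2$ domain. For all $\bm u\in H^1_{\bm\nu}$ and all measurable $\theta>0$,
$$
 c\|\bm u\|_{H^1}^2\le\int_\Omega\frac{\St(\theta,\na\bm u):\na\bm u}{\theta}\,dx+\alpha_1\int_{\pa\Omega}|\bm u|^2\,ds.
$$
\item[(H2)] \emph{Data:} $\alpha_1\ge0$, $\alpha_2>0$, $\overline\rho>0$, $c\le\theta_0\in L^1(\pa\Omega)$, and $\bm b\in L^\infty(\Omega;\R^3)$.
\item[(H3)] \emph{Viscosity and heat conductivity:} $\lambda_1$, $\lambda_2$, $\kappa$ are continuous on $\R_+$, and
\begin{gather*}
 c(1+\theta)\le\lambda_1\le C(1+\theta),\qquad 0\le\lambda_2\le C(1+\theta),\\
 c(\theta^{-\beta_0}+\theta^\beta)\le\kappa\le C(\theta^{-\beta_0}+\theta^\beta).
\end{gather*}
\item[(H4)] \emph{Diffusion coefficients:} $M_{ij}=M_{ji}$ and $M_i$ are continuous on $[0,\infty)^N\times\R_+$, $\sum_iM_{ij}=\sum_iM_i=0$, and $\sum_{i,j}M_{ij}x_ix_j\ge c|\Pi\vec x|^2$ for $\vec x\in\R^N$.
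\item[(H5)] \emph{Reaction terms:} $\vec r:\R^N_0\times\R_+\to\R^N_0$ is continuous, $-\vec r\cdot\vec z\ge c|\vec z|^2$, and $|\vec r|\le C(|\vec z|+\omega)^{6-\zeta}$.
\item[(H6)] \emph{Free energy:} $h\in C^2(\R_+^N\times\R_+)$. For each $\theta$, the Hessian $\na^2_{\vec\rho}h$ is positive definite and $\na_{\vec\rho}h$ maps $\R_+^N$ onto $\R^N$. The functions $h$, $\pa_\theta h$, and $p$ tend to zero as $\rho\to0$, locally uniformly in $\theta$. Moreover,
\begin{gather}
 c(\rho\theta+\rho^\gamma)\le1+p\le C(1+\rho\theta+\rho^\gamma),\label{1.pbound}\\
 \vec x\cdot\na^2_{\vec\rho}h\,\vec x\ge c\,\frac{1+\theta}{g(\theta)\rho}\,(\vec1\cdot\vec x)^2\quad\mbox{for }\rho\ge1,\ \vec x\in\R^N.\label{1.conv}
\end{gather}
\item[(H7)] \emph{Mass and entropy fluxes:} $|M_{ij}|+|M_i|/\theta\le C\G^{1/3}$ and $|\rho s|\le C\Hc$.
\item[(H8)] \emph{Energy flux:} $|M_i|\le C\G^{1/2}$ and $|\rho e|\le C(p+\Hc)$.
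\end{itemize}

\begin{remark}[Discussion of the hypotheses]\label{rem.hypo}
The setting of \cite{BJPZ} corresponds to $\beta_0=0$ and $\gamma>3/2$.

(i) The inequality in (H1) holds on every bounded $C^2$ domain if $\alpha_1>0$; see Appendix~\ref{app.aux}. Thus axially symmetric domains, which are excluded in \cite{BJPZ} to obtain this inequality, are allowed whenever there is friction.

(ii) Condition \eqref{1.conv} follows from the lower Hessian bound in \cite[(H7)]{BJPZ}. If $\liminf_{\theta\to0}\lambda_2>0$, it already follows from the ideal gas bound $\na^2_{\vec\rho}h\ge c(\theta/\rho)\I$.

(iii) We replace the upper Hessian bound in \cite[(H7)]{BJPZ} by its consequence for the pressure. Read literally, that bound is incompatible for $N\ge2$ with the requirement in \cite[(H6)]{BJPZ} that $\mu_i\to-\infty$ as $\rho_i\to0$. We therefore do not use the existence theorem of \cite{BJPZ} and construct the solutions from the beginning.

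(iv) The growth conditions of \cite{BJPZ} on $M_{ij}$, $M_i$, $\vec r$, and $\pa_\theta h$ imply those in (H5) and (H7). Hypothesis (H8) is not stated in \cite{BJPZ}. We use it only to make the terms $M_i\na z_i$ and $\rho e\vel$ in \eqref{1.ener} equi-integrable.
\end{remark}

\begin{remark}[Example of a free energy]\label{rem.energy}
Let $m_i,c_i,c_W>0$, $n_i=\rho_i/m_i$, and
\begin{equation}\label{1.fe}
 h=\theta\sum_in_i\log n_i+H_\gamma\Big(\sum_ic_i\rho_i\Big)-c_W\rho\theta\log\theta.
\end{equation}
Here $H_0=0$, $H_1(y)=y\log y$, and $H_\gamma(y)=y^\gamma/(\gamma-1)$ otherwise. The case $\gamma=0$ is a mixture of ideal gases with molar masses $m_i$. The choice $c_i=1$ gives the cold pressure $\rho^\gamma$, and $c_i$ proportional to $1/m_i$ gives the example of \cite{BJPZ}. The following is verified in Appendix~\ref{app.energy}.

Hypothesis (H6) holds if $\gamma\ge1$ and the $c_i$ are equal, or if $\liminf_{\theta\to0}\lambda_2>0$. Under condition \eqref{1.range} below, $\rho e$ satisfies (H8), and $\rho s$ satisfies (H7) provided that
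\begin{equation}\label{1.excond}
 \beta_0>0,\qquad\mbox{or}\quad\beta\ge2,\qquad\mbox{or}\quad\gamma\ge1\mbox{ and }\beta>\frac{2\gamma+2}{7\gamma-3}.
\end{equation}
This includes all $\gamma\ge1$, $\beta>1$ and all $\gamma\ge3/2$, $\beta>2/3$. Condition \eqref{1.excond} is not needed if $\log\theta$ in \eqref{1.fe} is replaced by $\log(1+\theta)$, so that the heat capacity vanishes at $\theta=0$.
\end{remark}

\subsection{Solution concept and main results}

The weak forms of the mass, momentum, and total energy balances and of the entropy inequality are
\begin{gather}
 -\sum_i\int_\Omega(\rho_i\vel+\J_i)\cdot\na\phi_i\,dx=\int_\Omega\vec r\cdot\vec\phi\,dx,\label{w.mass}\\
 \int_\Omega(\St-\rho\vel\otimes\vel-p\I):\na\bm u\,dx+\alpha_1\int_{\pa\Omega}\vel\cdot\bm u\,ds=\int_\Omega\rho\bm b\cdot\bm u\,dx,\label{w.mom}\\
 \begin{aligned}
 &-\int_\Omega(\rho E\vel+\bm Q-\St\vel+p\vel)\cdot\na\varphi\,dx\\
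 &\qquad+\int_{\pa\Omega}\big(\alpha_1|\vel|^2+\alpha_2(\theta-\theta_0)\big)\varphi\,ds=\int_\Omega\rho\bm b\cdot\vel\varphi\,dx,
 \end{aligned}\label{w.ener}\\
 \int_\Omega(\bm{\mathcal J}\cdot\na\varphi+\Xi\varphi)\,dx\le\alpha_2\int_{\pa\Omega}\Big(1-\frac{\theta_0}\theta\Big)\varphi\,ds\quad\mbox{if }\varphi\ge0,\label{w.entr}
\end{gather}
for all $\phi_i,\varphi\in W^{1,\infty}(\Omega)$ and $\bm u\in W^{1,\infty}_{\bm\nu}$. The renormalized continuity equation is
\begin{equation}\label{w.ren}
 \Cc(\rho,\vel;B,\varphi):=\int_\Omega\big(B(\rho)\vel\cdot\na\varphi-(\rho B'(\rho)-B(\rho))\varphi\diver\vel\big)\,dx=0
\end{equation}
for all $\varphi\in W^{1,\infty}(\Omega)$ and all $B\in C^1([0,\infty))$ that are constant near infinity.

\begin{definition}[Weak and variational entropy solutions]
Let $\vec\rho\in L^1(\Omega;\R^N)$, $\vec z\in H^1(\Omega;\R^N_0)$, $\vel\in H^1_{\bm\nu}$, and $\log\theta,\theta^{\beta/2},\theta^{-\beta_0/2}\in H^1(\Omega)$. Assume that, at almost every point, either $\vec\rho=0$ (where $p=\rho e=\rho s=0$), or $\vec\rho\in\R_+^N$ and $\vec z=\Pi(\vec\mu/\theta)$. These functions form a \emph{renormalized variational entropy solution} if \eqref{1.int}, \eqref{w.mass}, \eqref{w.mom}, \eqref{w.entr}, \eqref{w.ren}, and \eqref{w.ener} with $\varphi=1$ hold, all terms being integrable. They form a \emph{renormalized weak solution} if, in addition, \eqref{w.ener} holds for all $\varphi$.
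\end{definition}

These are the notions of \cite{BJPZ}, with the convention on the vacuum set made explicit. Our main result is the following.

\begin{theorem}[Large-data existence]\label{thm.ex}
Let $\beta>2/3$, let (H1)--(H7) hold, and assume that
\begin{equation}\label{1.range}
 \gamma>\frac56+\frac1{9\beta}\qquad\mbox{or}\qquad\beta_0>\max\Big\{1,\frac{2\beta}{3\beta-2}\Big\}.
\end{equation}
Then problem \eqref{1.mass}--\eqref{1.flux} has a renormalized variational entropy solution. It satisfies $\rho\in L^{\ell_0}(\Omega)$ for some $\ell_0>1$ and
$$
 p\in L^\ell(\Omega)\ \mbox{ for }\ell<\ell_*,\qquad (p+\rho|\vel|^2)|\vel|^\tau\in L^1(\Omega)\ \mbox{ for }0\le\tau<\tau_*.
$$
If $\beta>1$ and (H8) holds, it is a renormalized weak solution.
\end{theorem}

The first alternative in \eqref{1.range} contains every $\gamma\ge1$. The second one, which reads $\beta_0\tau_*>2$, needs no cold pressure. The proof also settles the isothermal barotropic problem with slip conditions.

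\begin{theorem}[Isothermal flow]\label{thm.iso}
Let $\lambda_1>0$ and $\lambda_2,\alpha_1\ge0$ be constants, and let (H1) hold for $\theta=1$. For all $\overline\rho>0$ and $\bm b\in L^\infty(\Omega;\R^3)$, there exist $\vel\in H^1_{\bm\nu}$ and $\rho\ge0$ satisfying $\diver(\rho\vel)=0$, \eqref{1.int}, \eqref{w.ren}, and \eqref{w.mom} with $p=\rho$. Moreover, $\rho\in L^\ell(\Omega)$ for $\ell<6/5$ and $\rho|\vel|^\tau\in L^1(\Omega)$ for $0\le\tau<4$.
\end{theorem}

One would like to remove \eqref{1.range} altogether. Theorem~\ref{thm.ex} rests on a weak sequential compactness result (Theorem~\ref{thm.comp}), and that result is false without a condition of this kind.

\begin{theorem}[Concentration of mass]\label{thm.cex}
Let $0\le\gamma<2/3$ and $0\le\beta_0<1$. Let $\Omega$ be the unit ball, $\alpha_1>0$, and let $h$ be given by \eqref{1.fe} with $m_i=c_i=1$. Take
$$
 \lambda_1=\lambda_2=\max\{1,\theta\},\quad\kappa=\max\{\theta^{-\beta_0},\theta^\beta\},\quad(M_{ij})=\Pi,\quad M_i=0,\quad\vec r=-\vec z.
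$$
Then there exist constants $\alpha_2,\theta_0,\overline\rho>0$, uniformly convergent smooth forces $\bm b_n$, and corresponding smooth solutions with positive densities and temperatures such that $\rho_n\rightharpoonup^*\rho+\delta_0$ as measures, where $\rho\in L^1(\Omega)$ and $\delta_0$ is the Dirac mass at the origin.
\end{theorem}

For this model with $\gamma=0$ and $\beta\ge2$, compactness therefore holds if $\beta_0>1$ and fails if $\beta_0<1$. Two questions remain open. For $\beta_0=0$, we do not decide the range $2/3\le\gamma\le\gamma_*$. Also, Theorem~\ref{thm.cex} does not exclude the existence of a solution for each fixed force.

\subsection{Key ideas of the proof}

The entropy inequality controls $\vel$ in $H^1$ and $\St$ in $L^q$. The difficulty is to control the tensor $\A=\rho\vel\otimes\vel+p\I$. Since it is positive semidefinite, gradients of convex functions are good test functions. We use two kinds.

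The first kind has a bounded Hessian, a Laplacian of order one on a given set $\Sigma$, and a gradient of size $|\Sigma|^{1/3}$. It bounds the pressure in $L^\ell$, $\ell<1/\gamma_*$, in terms of $\|\A\|_1$ and $\|\St\|_q$, whatever the pressure law. Test functions of this type were introduced for the evolutionary barotropic equations by Hong, Peng, and Zhu \cite{HPZ}, building on Serre's compensated integrability \cite{Ser} and on barycentric optimal transport \cite{GoJu}. We give a short direct proof of the version needed here (Lemma~\ref{lem.convex}) and apply it up to the boundary.

The second kind is the convolution of $|x|^{1+\eps}$ with the equilibrium measure of a level set of an $H^1$ function. It shows that $\tr\A$ has little mass on $\{|\vel|>\lambda\}$, apart from a set whose volume is smaller than any prescribed power of $1/\lambda$. On that exceptional set, any bound for $\rho$ in $L^{1+}$ is sufficient. We obtain $\rho|\vel|^{2+\tau}\in L^1$ for all $\tau<\tau_*$, an exponent that \emph{does not depend on $\gamma$}. This is the main new estimate. It refines the weighted potential estimates that go back to \cite{FGS,PlSo}.

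The strong convergence of the densities follows the argument of \cite[Section~4]{BJPZ}, which extends those of Lions \cite{Lio} and Feireisl \cite{Fei}. We phrase it with Young measures, as is also done in \cite{LiZh}, and allow for a defect in the renormalized equation. The approximate scheme uses entropy variables and quasilinear regularizations, as in \cite{BJPZ}, together with an upper bound on the density. All regularizations are removed in a single limit.

\subsection{State of the art and originality of the paper}

The large-data theory of steady barotropic flows started with \cite{Lio}. It reached all $\gamma>1$ in \cite{JiZh} for periodic, in \cite{JeNo} for slip, and in \cite{PlWe} for no-slip conditions. We know of no corresponding existence result for $\gamma=1$ in three dimensions. For the evolutionary barotropic equations, the classical bound $\gamma>3/2$ was recently lowered to $\gamma>4/3$ \cite{HPZ} and $\gamma>9/8$ \cite{LiZh}.

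For a single heat-conducting fluid, variational entropy solutions are known for $\gamma>1$. Weak solutions are known for $\gamma>4/3$ with no-slip conditions \cite{NoPo} and for $\gamma>5/4$ with slip conditions \cite{JNP}. These results impose further restrictions on $\beta$; see \cite{GuPo} for a recent overview. For mixtures with equal molar masses, Piasecki and Pokorn\'y \cite{PiPo17,PiPo18} reached the same thresholds in $\gamma$. Their result for slip conditions requires $\beta>\max\{2/3,2/(3(\gamma-1))\}$. Different molar masses and general free energies are treated in \cite{BJPZ}, where it is remarked, without proof, that $\gamma>1$ should be accessible under $\gamma$-dependent bounds on $\beta$.

Theorem~\ref{thm.ex} removes the threshold $5/4$, needs no coupling between $\gamma\ge1$ and $\beta$, and passes the endpoint $\gamma=1$. To our knowledge, it is new already for $N=1$. The bounds $\beta>2/3$ and $\beta>1$ are not improved. They are the ones under which the entropy estimates make $\St$ and $\St\vel$ equi-integrable, and they appear in \cite{GuPo} even for bounded densities.

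\medskip
Section~\ref{sec.aux} contains a change of variables and the estimates for positive tensors. The a priori estimates are derived in Section~\ref{sec.est}, and compactness is proved in Section~\ref{sec.comp}. We solve the approximate problem in Section~\ref{sec.scheme} and prove Theorems~\ref{thm.ex} and~\ref{thm.iso} in Section~\ref{sec.limit}. Theorem~\ref{thm.cex} is proved in Section~\ref{sec.cex}. The appendices collect standard tools and treat example \eqref{1.fe}.

\section{Auxiliary results}\label{sec.aux}

We first parametrize the states by $(\rho,\vec z,\theta)$, following the isothermal construction in \cite{DDGG}.

\begin{lemma}[Change of variables]\label{lem.var}
Let (H3) and (H6) hold. For $(t,\vec z,\theta)\in\R\times\R^N_0\times\R_+$, let $\varrho(t,\vec z,\theta)$ be the total density of the state with $\vec\mu/\theta=\vec z+t\vec1$.

{\rm(i)} The function $\varrho$ is $C^1$, $\pa_t\varrho>0$, and $\pa_t\varrho\le C\varrho$ where $\varrho\ge1$. The map $\varrho(\cdot,\vec z,\theta)$ is onto $\R_+$. We denote its inverse by $\Tc(\cdot,\vec z,\theta)$.

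{\rm(ii)} Let $\vec R(\rho,\vec z,\theta)$ be the state with $t=\Tc(\rho,\vec z,\theta)$, and let $\vec R(0,\vec z,\theta)=0$. Then $\vec R$, $P:=p(\vec R,\theta)$, $(\rho e)(\vec R,\theta)$, and $(\rho s)(\vec R,\theta)$ are continuous on $[0,\infty)\times\R^N_0\times\R_+$. The function $P\ge0$ is strictly increasing in $\rho$, and
\begin{equation}\label{2.mono}
 \pa_\rho P\ge c(1+\theta)/g(\theta)\quad\mbox{for }\rho\ge1.
\end{equation}

{\rm(iii)} For $\delta>0$, set
\begin{equation}\label{2.trunc}
 \rho=\min\Big\{\varrho(t,\vec z,\theta),\frac1\delta\Big\},\quad\vec\rho=\vec R(\rho,\vec z,\theta),\quad\pi=\frac\theta\delta\Big(t-\Tc\Big(\frac1\delta,\vec z,\theta\Big)\Big)_+.
\end{equation}
Then $\Pc_\delta=(p(\vec\rho,\theta)+\pi)/\theta$ is a $C^1$ function of $(t,\vec z,\log\theta)$, and
\begin{equation}\label{2.gibbs}
 d\Pc_\delta=\rho\,dt+\vec\rho\cdot d\vec z+\frac{\rho e}\theta\,d\log\theta,\qquad
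 \Pc_\delta=\rho t+\vec\rho\cdot\vec z-\frac{\rho e}\theta+\rho s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pc=\sup_{\vec\rho}(\vec\rho\cdot(\vec z+t\vec1)-h(\vec\rho,\theta)/\theta)$. By (H6), the supremum is attained at the unique state with $\vec\mu/\theta=\vec z+t\vec1$, and this state is a $C^1$ function of $(t,\vec z,\theta)$ by the implicit function theorem. Hence $\Pc=p/\theta$, and \eqref{2.gibbs} holds for $\Pc$ and the untruncated state. Letting $\vec\rho\to0$ in the supremum gives $\Pc\ge0$.

With $\vec x=(\na^2_{\vec\rho}h)^{-1}\vec1$, we have $\pa_t\varrho=\theta\,\vec1\cdot\vec x>0$. Inserting this $\vec x$ into \eqref{1.conv} yields, for $\varrho\ge1$,
$$
 \pa_t\varrho\le C\frac{\theta g(\theta)}{1+\theta}\varrho\le C\varrho.
$$
The function $\Pc$ is nonnegative, increasing, and convex in $t$, so $\varrho=\pa_t\Pc\to0$ as $t\to-\infty$. It dominates affine functions of $t$ of arbitrarily large slope, so $\varrho\to\infty$ as $t\to\infty$. This proves (i). Part (ii) follows from $\pa_\rho P=\theta\varrho/\pa_t\varrho$, from $|\vec R|\le\rho$, and from the limits at $\rho=0$ in (H6).

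Let $t_\delta=\Tc(1/\delta,\vec z,\theta)$. Then $\Pc_\delta=\Pc$ for $t\le t_\delta$, and $\Pc_\delta=\Pc(t_\delta,\vec z,\theta)+(t-t_\delta)/\delta$ for $t\ge t_\delta$. When the last expression is differentiated, the derivatives of $t_\delta$ cancel because $\pa_t\Pc(t_\delta,\vec z,\theta)=1/\delta$. This gives (iii).
\end{proof}

The next lemma is a counterpart for sets of the periodic construction in \cite{HPZ}. The functional in its proof is of the type that occurs in the dual barycentric transport problem \cite{GoJu}.

\begin{lemma}[Convex functions adapted to a set]\label{lem.convex}
For every bounded measurable $\Sigma\subset\R^3$, there exists a convex $u\in C^{1,1}(\R^3)$ such that
$$
 0\le D^2u\le\I,\qquad|\na u|\le|\Sigma|^{1/3},\qquad\Delta u\ge\tfrac13\quad\mbox{a.e. in }\Sigma.
$$
\end{lemma}

\begin{proof}
We may assume that $|\Sigma|>0$. Let $B_R$ be the closed ball centered at the origin with $|B_R|=|\Sigma|$. Consider the convex functions $\psi$ on $B_R$ with Lipschitz constant at most $R+\sup_\Sigma|x|$, and put
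$$
 u_\psi(x)=\max_{y\in B_R}\big(x\cdot y-\tfrac12|y|^2-\psi(y)\big),\qquad I(\psi)=\int_\Sigma u_\psi\,dx+\int_{B_R}\psi\,dy.
$$
Being the conjugate of a $1$-strongly convex function, $u_\psi$ is $C^{1,1}$ with $0\le D^2u_\psi\le\I$. Its gradient is the maximizing point, so $|\na u_\psi|\le R\le|\Sigma|^{1/3}$. Adding a constant to $\psi$ does not change $I$. By the Arzel\`a--Ascoli theorem, $I$ has a minimizer $\psi$. Let $u=u_\psi$.

Suppose that $\Delta u(x_0)<1/3$ at a density point $x_0\in\Sigma$ at which $\na u$ is differentiable. With $y_0=\na u(x_0)$, we then have
\begin{equation}\label{2.taylor}
 0\le u(x_0+\xi)-u(x_0)-y_0\cdot\xi\le\tfrac16|\xi|^2,
\end{equation}
the first inequality for all $\xi$ and the second one for small $\xi$. For $\eps>0$, let
$$
 l(y)=\psi(y_0)+(x_0-y_0)\cdot(y-y_0)+\eps.
$$
The function $\widetilde\psi=\max\{\psi,l\}$ is admissible. For $x=x_0+\xi$ and $y=y_0+\eta$,
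\begin{equation}\label{2.id}
 x\cdot y-\tfrac12|y|^2-l(y)=u(x_0)+y_0\cdot\xi+\xi\cdot\eta-\tfrac12|\eta|^2-\eps.
\end{equation}
We maximize over $\eta$ and use \eqref{2.taylor} and $u_{\widetilde\psi}\le u$ to find that
$$
 (u-u_{\widetilde\psi})(x_0+\xi)\ge\big(\eps-\tfrac12|\xi|^2\big)_+.
$$
On the other hand, $\psi(y)\ge x\cdot y-\frac12|y|^2-u(x)$ for every $x$. The choice $\xi=3\eta$ in \eqref{2.taylor} and \eqref{2.id} gives $(\psi-l)(y)\ge|\eta|^2-\eps$ for $y\in B_R$ in a neighborhood of $y_0$ that does not depend on $\eps$. Since $\psi-l$ is convex and negative at $y_0$, it is nonnegative for all $|\eta|\ge\sqrt\eps$ if $\eps$ is small. Thus $\widetilde\psi-\psi\le(\eps-|\eta|^2)_+$ on $B_R$. As $x_0$ is a density point,
$$
 I(\widetilde\psi)-I(\psi)\le\big(1-2^{3/2}+o(1)\big)\int_{\R^3}(\eps-|\eta|^2)_+\,d\eta\quad\mbox{as }\eps\to0.
$$
This contradicts minimality.
\end{proof}

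The following proposition contains the two estimates described in the introduction.

\begin{proposition}[Estimates for positive tensors]\label{prop.A}
Let $\Omega$ be a bounded $C^2$ domain, $1<q<\infty$, and $K>0$. Let $\A\in L^1(\Omega;\R^{3\times3})$ be symmetric and positive semidefinite, with $\|\tr\A\|_1\le K$ and
\begin{equation}\label{2.hyp}
 \int_\Omega\A:\na\bm u\,dx\le K\big(\|\bm u\|_\infty+\|\na\bm u\|_{q'}\big)\quad\mbox{for all }\bm u\in W^{1,\infty}_{\bm\nu}.
\end{equation}

{\rm(i)} For every measurable $\Sigma\subset\Omega$, the smallest eigenvalue of $\A$ satisfies
$$
 \int_\Sigma\lambda_{\min}(\A)\,dx\le CK|\Sigma|^{1/(3q')}.
$$

{\rm(ii)} Let $0<\tau<\min\{2,6/q'\}$ and $\ell>1$. If $\|w\|_{H^1}\le1$ and $0\le f\le\min\{\tr\A,(1+w^2)F\}$, then
$$
 \int_\Omega f|w|^\tau\,dx\le C\big(K+\|F\|_\ell\big).
$$
The constants depend only on $\Omega$, $q$, $\tau$, and $\ell$.
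\end{proposition}

\begin{proof}
\emph{Step 1: Localization.} Near a boundary point, write $\pa\Omega$ as a graph $x_3=a(x')$ with $a\in C^2_c(\R^2)$. For a mollifier $\eta$ on $\R^2$, let
$$
 \Psi(y)=\Big(y'-y_3\int_{\R^2}\na a(y'-y_3\xi)\eta(\xi)\,d\xi,\ a(y')+y_3\Big).
$$
After an integration by parts in $\xi$, the first derivatives of the term $y_3\int\ldots d\xi$ are integrals of $\na a(y'-y_3\xi)$ against fixed smooth kernels. Hence $\Psi\in C^2$. On $\{y_3=0\}$, the vector $\pa_3\Psi=(-\na a,1)$ is normal to $\pa\Omega$. So $\Psi$ has a local $C^2$ inverse $\Phi$, which maps $\pa\Omega$ into $\{y_3=0\}$ and satisfies $D\Phi\,\bm\nu\parallel\bm e_3$ on $\pa\Omega$. Near interior points, we let $\Phi$ be a translation.

We cover $\overline\Omega$ by finitely many open sets $V\Subset U$ such that a chart $\Phi$ is defined near $\overline U$ and maps $\overline U$ into the unit ball $B_1$. It is enough to estimate the integrals over one set $V\cap\Omega$. Let $0\le\chi\in C_c^\infty(U)$ equal one on $V$.

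Given a convex $u\in C^{1,1}(\overline{B_1})$, put $\widetilde u(y)=u(y)+u(y',-y_3)$. Then $D^2\widetilde u\ge D^2u$ and $\pa_3\widetilde u=0$ on $\{y_3=0\}$. Therefore $\bm u=\chi\na(\widetilde u\circ\Phi)\in W^{1,\infty}_{\bm\nu}$. Its gradient differs from $\chi D\Phi^T(D^2\widetilde u\circ\Phi)D\Phi$ by at most $C\|\na u\|_{L^\infty(B_1)}$. By \eqref{2.hyp},
\begin{equation}\label{2.test}
 \int_{V\cap\Omega}(D\Phi\,\A\,D\Phi^T):(D^2u\circ\Phi)\,dx\le CK\big(\|\na u\|_{L^\infty(B_1)}+\|D^2u\|_{L^{q'}(B_1)}\big).
\end{equation}
The integrand is at least $c\lambda_{\min}(\A)\,\Delta u\circ\Phi$, and also at least $c\tr\A\,\lambda_{\min}(D^2u)\circ\Phi$.

\smallskip
\emph{Step 2: Proof of (i).} Take $u$ from Lemma~\ref{lem.convex} for the set $\Phi(\Sigma\cap V)$. By the divergence theorem,
$$
 \int_{B_1}|D^2u|^{q'}dy\le C\int_{B_1}\Delta u\,dy\le C|\Sigma|^{1/3}.
$$
Now (i) follows from \eqref{2.test}.

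\smallskip
\emph{Step 3: Level sets.} Fix $\tau<\tau_1<\tau_2<\min\{2,6/q'\}$ and $L>0$. We claim that for each $\lambda\ge1$ there is a set $Z_\lambda$ such that
\begin{equation}\label{2.level}
 |Z_\lambda|\le C\lambda^{-L},\qquad\int_{(V\cap\{|w|>\lambda\})\setminus Z_\lambda}\tr\A\,dx\le CK\lambda^{-\tau_1}.
\end{equation}
Extend $w$ to $H^1(\R^3)$ and approximate $(\chi|w|)\circ\Phi^{-1}$ in $H^1_0(B_1)$. This gives $\widetilde w\in C_c^\infty(B_1)$, with $H^1$ norm at most $C$, such that the compact set $\Gamma=\{\widetilde w\ge\lambda/2\}$ contains $\Phi(V\cap\{|w|>\lambda\})$ up to a set of measure $\lambda^{-L}$. The Newtonian capacity of $\Gamma$ is at most $C\lambda^{-2}$. Its equilibrium measure $\mathfrak m$ (Appendix~\ref{app.aux}) satisfies
$$
 \mathfrak m(\Gamma)\le C\lambda^{-2},\qquad W:=|\cdot|^{-1}*\mathfrak m\le1,\qquad W=1\quad\mbox{a.e. on }\Gamma.
$$
For $0<\eps<1$, let $u=|\cdot|^{1+\eps}*\mathfrak m$ and $W_\eps=|\cdot|^{\eps-1}*\mathfrak m$. The Hessian of $|y|^{1+\eps}$ has the eigenvalues $(1+\eps)|y|^{\eps-1}$ (twice) and $\eps(1+\eps)|y|^{\eps-1}$. Hence, in $B_1$,
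$$
 \eps W_\eps\I\le D^2u\le CW\I,\qquad|\na u|\le C\lambda^{-2}.
$$
The number $k=\tau_2q'/2$ is smaller than both $3$ and $q'$. Therefore
$$
 \int_{B_1}W^{q'}dy\le\int_{B_1}W^k\,dy\le C\mathfrak m(\Gamma)^k\le C\lambda^{-\tau_2q'},
$$
and \eqref{2.test} gives
\begin{equation}\label{2.Weps}
 \int_{V\cap\Omega}\tr\A\;W_\eps\circ\Phi\,dx\le C(\eps)K\lambda^{-\tau_2}.
\end{equation}
Splitting the kernel at the radius $r=\lambda^{-L/2}$, we have $W\le r^{-\eps}W_\eps+W^r$ with $\|W^r\|_{L^1(\R^3)}\le Cr^2$. So $W_\eps\ge r^\eps/2$ on $\Gamma$, outside a set of measure $C\lambda^{-L}$. We choose $\eps$ with $\eps L/2\le\tau_2-\tau_1$. Then \eqref{2.Weps} implies \eqref{2.level}.

\smallskip
\emph{Step 4: Proof of (ii).} Take $L=4\ell'$. By \eqref{2.level} and H\"older's inequality,
$$
 \int_{V\cap\{\lambda<|w|\le2\lambda\}}f\,dx\le CK\lambda^{-\tau_1}+5\lambda^2\|F\|_\ell|Z_\lambda|^{1/\ell'}\le C(K+\|F\|_\ell)\lambda^{-\tau_1}.
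$$
We multiply by $(2\lambda)^\tau$ and sum over $\lambda=1,2,4,\ldots$. The set $\{|w|\le1\}$ contributes at most $K$.
\end{proof}

\section{A priori estimates}\label{sec.est}

In Sections~\ref{sec.est}--\ref{sec.limit}, we assume (H1)--(H7) and \eqref{1.range}. The following definition covers both smooth solutions and the solutions to the scheme of Section~\ref{sec.scheme}.

\begin{definition}\label{def.app}
Let $0\le\rho_n\in L^\infty(\Omega)$ satisfy \eqref{1.int}, let $\vec z_n,\log\theta_n\in H^1\cap L^\infty$ and $\vel_n\in H^1_{\bm\nu}$, and set $\vec\rho_n=\vec R(\rho_n,\vec z_n,\theta_n)$. These functions form an \emph{approximating sequence} if the following holds.
\begin{itemize}
\item[(A1)] Relations \eqref{w.mass}--\eqref{w.entr} hold with $\bm b$ replaced by $\bm b_n$, with $p$ replaced by $p_n+\pi_n$, and with the respective additional terms
$$
 \sum_i\int_\Omega\bm j_{n,i}\cdot\na\phi_i\,dx,\quad\int_\Omega\mathbb G_n:\na\bm u\,dx,\quad\int_\Omega\bm f_n\cdot\na\varphi\,dx,\quad\int_\Omega\bm g_n\cdot\na\varphi\,dx
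$$
on the left-hand sides. Here $(\bm b_n)$ is bounded in $L^\infty$ and $\bm b_n\to\bm b$ a.e.; $0\le\pi_n\in L^2$ and $|\{\pi_n>0\}|\to0$; $\bm f_n\in L^1$; $\bm j_{n,i},\bm g_n\to0$ in $L^1$; and $\sum_i\bm j_{n,i},\,\mathbb G_n\to0$ in $L^2$.
\item[(A2)] There exist $0\le d_n\in L^1(\Omega)$ with $\int_{\{\rho_n\ge1\}}d_n/\rho_n\,dx\le C$ such that
$$
 \Cc(\rho_n,\vel_n;B,\varphi)-\int_\Omega B''(\rho_n)d_n\varphi\,dx\to0
$$
for all $\varphi\in W^{1,\infty}(\Omega)$ and all $B\in C^2([0,\infty))$ that are affine near zero and constant near infinity.
\end{itemize}
\end{definition}

Smooth solutions with positive densities and temperatures and with forces $\bm b_n$ as in (A1) form such a sequence, with all error terms equal to zero.

In this section, we fix an approximating sequence and omit the index $n$. Constants do not depend on $n$. We set
$$
 \ph=1+p+\pi,\qquad K=\int_\Omega(\ph+\rho|\vel|^2)\,dx\ge|\Omega|.
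$$

\begin{lemma}[Estimates from the entropy and energy balances]\label{lem.est1}
It holds that
\begin{gather}
 \|\Xi\|_1+\|\vec z\|_{H^1}+\|\theta^{-\beta_0/2}\|_{H^1}\le C,\label{3.ent}\\
 \|\vel\|_{H^1}\le CK^{1/4},\quad\|\log\theta\|_{H^1}+\|\theta^{\beta/2}\|_{H^1}^{2/\beta}+\|\theta\|_{3\beta}\le CK^{1/2},\quad\|\St\|_q\le CK^{3/4}.\label{3.K}
\end{gather}
\end{lemma}

\begin{proof}
The entropy inequality with $\varphi=1$ bounds $\Xi$ in $L^1(\Omega)$ and $1/\theta$ in $L^1(\pa\Omega)$. By (H3)--(H5), $\vec z$ is bounded in $H^1$, and the gradients of $\log\theta$, $\theta^{\beta/2}$, and $\theta^{-\beta_0/2}$ are bounded in $L^2$. The energy balance with $\varphi=1$ and \eqref{1.int} give
$$
 \int_{\pa\Omega}(\alpha_1|\vel|^2+\alpha_2\theta)\,ds\le C+C\int_\Omega\rho|\vel|\,dx\le CK^{1/2}.
$$
The bound for $\vel$ follows from (H1). By the Poincar\'e and trace inequalities, $\|f\|_{H^1}\le C(\|\na f\|_2+L)$ whenever $|f|\le L$ on half of $\pa\Omega$. Since $c\le\theta\le CK^{1/2}$ on half of $\pa\Omega$, this gives the bounds for the temperature. Finally, $\|\St\|_q\le C\|1+\theta\|_{3\beta}\|\na\vel\|_2$.
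\end{proof}

\begin{lemma}[Estimates for the density, pressure, and kinetic energy]\label{lem.est2}
We have $K\le C$ and $\|\rho\|_{\ell_0}\le C$ for some $\ell_0>1$. For all $\ell<\ell_*$ and $0<\tau<\tau_*$,
\begin{equation}\label{3.main}
 \|\ph\|_\ell+\int_\Omega(\ph+\rho|\vel|^2)\big(|\vel|+\omega(\theta)\big)^\tau dx\le C(\ell,\tau).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Pressure.} By the momentum balance and Lemma~\ref{lem.est1}, the tensor $\A=\rho\vel\otimes\vel+\ph\,\I$ satisfies the assumptions of Proposition~\ref{prop.A} with the constant $CK$. Since $\lambda_{\min}(\A)=\ph$,
\begin{equation}\label{3.set}
 \int_\Sigma\ph\,dx\le CK|\Sigma|^{1-\gamma_*}.
\end{equation}
The choice $\Sigma=\{\ph>\lambda\}$ gives $|\Sigma|\le(CK/\lambda)^{1/\gamma_*}$. Hence $\|\ph\|_\ell\le CK$ for $\ell<1/\gamma_*$.

\smallskip
\emph{Step 2: Density.} If $\gamma>\gamma_*$, we choose such an $\ell$ with $\gamma\ell>1$ and obtain $\|\rho\|_{\gamma\ell}\le CK^{1/\gamma}$ from \eqref{1.pbound}.

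If $\beta_0\tau_*>2$, we choose $\tau<\tau_*$ with $a:=\beta_0\tau/2>1$. Proposition~\ref{prop.A}(ii) with $f=F=\ph$ and $w=c\theta^{-\beta_0/2}$ yields $\|\ph\,\theta^{-a}\|_1\le CK$. By \eqref{1.pbound},
$$
 \rho\le C\ph/\theta=C(\ph\,\theta^{-a})^{1/a}\,\ph^{\,1-1/a},
$$
so $\|\rho\|_{\ell_1}\le CK$ for some $\ell_1>1$.

In both cases, interpolation with \eqref{1.int} gives an $\ell_0>1$ such that $\|\rho\|_{\ell_0}\le CK^{1/2}$.

\smallskip
\emph{Step 3: Bound for $K$.} Let $V=CK^{1/4}\ge\|\vel\|_{H^1}$. We apply Proposition~\ref{prop.A}(ii) with $f=\rho|\vel|^2$, $w=|\vel|/V$, and $F=V^2\rho$. Since $\|F\|_{\ell_0}\le CK$, we find $\int_\Omega\rho|\vel|^2w^\tau dx\le CK$. Splitting $\Omega$ at the level $w=L\ge1$ gives
$$
 \int_\Omega\rho|\vel|^2dx\le CL^2K^{1/2}+CL^{-\tau}K.
$$
On the set $\{\rho\le L,\ \pi=0\}$, we have $\ph\le C(L)(1+\theta)$. We use \eqref{3.K} there and \eqref{3.set} on the complement:
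$$
 \int_\Omega\ph\,dx\le C(L)K^{1/2}+CK\big(L^{-1}+|\{\pi>0\}|\big)^{1-\gamma_*}.
$$
For large $L$ and $n$, it follows that $K\le C(L)K^{1/2}+K/2$. Thus $K\le C$.

\smallskip
\emph{Step 4: Proof of \eqref{3.main}.} Now $|\vel|+\omega(\theta)$ is bounded in $H^1$. The bound for the integral follows from Proposition~\ref{prop.A}(ii) with $f=\ph+\rho|\vel|^2$, $w=c(|\vel|+\omega(\theta))$, and $F=C(\ph+\rho)$.

For $\gamma\le3/2$, the pressure bound was shown in Step 1. For $\gamma>3/2$, we add the classical estimate (cf.\ \cite[Section~3]{BJPZ}). Let $\ell=\min\{q,3-3/\gamma\}\in(1,2)$. By the Ne\v{c}as inequality and the momentum balance,
$$
 \|\ph\|_\ell\le C\big(1+\|\rho(1+|\vel|^2)\|_\ell\big)\le C(1+\|\rho\|_{\gamma\ell})\le C\big(1+\|\ph\|_\ell^{1/\gamma}\big).
$$
The left-hand side is finite, so it is bounded.
\end{proof}

\begin{lemma}[Equi-integrability of the fluxes]\label{lem.est3}
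The quantities $\rho|\vel|^2$, $\G$, and $\Hc|\vel|$ are bounded in $L^{1+}$. If $\beta>1$, so are $\ph\,|\vel|$, $\rho|\vel|^3$, $|\St||\vel|$, and $\kappa(\theta)\theta^2$.
\end{lemma}

\begin{proof}
A weighted geometric mean of a sequence bounded in $L^1$ and one bounded in $L^{1+}$ is bounded in $L^{1+}$. Applied to $\rho|\vel|^{2+\tau}$ and $\rho$, this gives the claim for $\rho|\vel|^2$. Applied once more, it shows that the integrand in \eqref{3.main} is bounded in $L^{1+}$ for every $\tau<\tau_*$. The claim for $\G$ follows, and we have
$$
 \Hc|\vel|=\G^{5/6}(|\vel|^6)^{1/6}+\big(\rho|\vel|^2\omega^{\tau_*-\zeta}\big)^{1/2}\G^{1/2}.
$$
If $\beta>1$, then $\tau_*>1$, $q>6/5$, and $\beta+2<3\beta$. These inequalities give the remaining claims.
\end{proof}

\section{Weak sequential compactness}\label{sec.comp}

\begin{theorem}\label{thm.comp}
Every approximating sequence has a subsequence along which $\vec\rho_n\to\vec\rho$ strongly in $L^1$ and $(\vec z_n,\vel_n,\log\theta_n)\rightharpoonup(\vec z,\vel,\log\theta)$ weakly in $H^1$. The limit is a renormalized variational entropy solution with the integrability stated in Theorem~\ref{thm.ex}. If $\beta>1$, (H8) holds, and $\bm f_n\to0$ in $L^1$, it is a renormalized weak solution.
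\end{theorem}

The proof occupies the rest of this section. Subsequences are not relabeled.

\subsection{Convergence based on the a priori estimates}

By Section~\ref{sec.est}, we may assume that $\vec z_n$, $\vel_n$, $\log\theta_n$, $\theta_n^{\beta/2}$, and $\theta_n^{-\beta_0/2}$ converge weakly in $H^1$, a.e.\ in $\Omega$, and a.e.\ on $\pa\Omega$. We may also assume that $\rho_n\rightharpoonup\rho$ in $L^{\ell_0}$ and that $(\rho_n)$ generates a Young measure $(Y_x)_{x\in\Omega}$ on $[0,\infty)$. By \eqref{3.set}, $\pi_n\to0$ in $L^1$. The bounds for $\Xi_n$ and $\vel_n$ and Lemma~\ref{lem.egorov} give
\begin{equation}\label{4.div}
 \int_\Omega g(\theta_n)|\diver\vel_n|^2dx\le C,\qquad\int_\Omega g(\theta)|\diver\vel|^2dx\le C.
\end{equation}

We write $\overline f(x)=\int f\,dY_x$, $P(y)=P(y,\vec z(x),\theta(x))$, and $\Lambda=\lambda_2+\frac43\lambda_1$. Define
\begin{align*}
 D[f]&=\frac1{2\Lambda(\theta)}\iint\big(P(y)-P(y')\big)\big(f(y)-f(y')\big)\,dY_x(y)\,dY_x(y'),\\
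 V[f]&=\frac12\iint\big(f(y)-f(y')\big)^2\,dY_x(y)\,dY_x(y').
\end{align*}
Since $(\vec z_n,\theta_n)$ converges a.e.\ and $(p_n)$ is equi-integrable, we have for bounded continuous $f$
\begin{equation}\label{4.young}
 p_n\big(f(\rho_n)-\overline f\big)\rightharpoonup\Lambda(\theta)D[f]\quad\mbox{weakly in }L^1.
\end{equation}

\subsection{Effective viscous flux}

\begin{lemma}\label{lem.eff}
For every bounded continuous $f$, we have $(f(\rho_n)-\overline f)\diver\vel_n\rightharpoonup D[f]$ weakly in $L^2$.
\end{lemma}

\begin{proof}
Let $\psi_n$ be the Newtonian potential with $\Delta\psi_n=(f(\rho_n)-\overline f)1_\Omega$. Then $\psi_n\rightharpoonup0$ in $W^{2,\ell}(\Omega)$ for all $\ell<\infty$, and $\na\psi_n\to0$ uniformly. Let $\chi\in C_c^\infty(\Omega)$. By density, $\chi\na\psi_n$ is admissible in the momentum balance. Since all fluxes there are bounded in $L^{1+}$, we obtain
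\begin{equation}\label{4.flux}
 (\rho_n\vel_n\otimes\vel_n+p_n\I-\St_n):D^2\psi_n\rightharpoonup0\quad\mbox{weakly in }L^1.
\end{equation}

Next, we take $\phi_1=\cdots=\phi_N=\chi\pa_j\psi_n$ in the mass balance. The diffusion and reaction terms cancel, and $\sum_i\bm j_{n,i}\to0$ in $L^2$. It follows that $\rho_n\vel_n\cdot\na\pa_j\psi_n\rightharpoonup0$ in $L^1$. We multiply by the a.e.\ convergent function $v_{n,j}$. The product is bounded in $L^{1+}$, so Lemma~\ref{lem.egorov} shows that the convective term in \eqref{4.flux} tends to zero weakly.

Finally, $\St_n:D^2\psi_n=\Lambda(\theta_n)\diver\vel_n\Delta\psi_n+2\lambda_1(\theta_n)X_n$, where
$$
 X_n=\na\vel_n:D^2\psi_n-\diver\vel_n\Delta\psi_n=\diver\big(D^2\psi_n\vel_n-\vel_n\Delta\psi_n\big).
$$
The sequence $(X_n)$ is bounded in $L^{3/2}$, and it tends to zero weakly because $\vel_n$ converges strongly in $L^2$. By Lemma~\ref{lem.egorov}, $\lambda_1(\theta_n)X_n\rightharpoonup0$. Now \eqref{4.young} and \eqref{4.flux} give $\Lambda(\theta_n)\diver\vel_n\Delta\psi_n\rightharpoonup\Lambda(\theta)D[f]$. We divide by $\Lambda(\theta_n)$, using Lemma~\ref{lem.egorov} again.
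\end{proof}

\subsection{Estimates based on the convexity of the free energy}

Let $T$ be smooth and concave, with $T(y)=y$ for $y\le1$ and $T(y)=2$ for $y\ge3$. Set $T_k(y)=kT(y/k)$ and $U_k(y)=T_k(y)-yT_k'(y)$. Since $T_k'\nearrow1$, monotone convergence gives
$$
 0\le D[T_k]\nearrow D:=D[\mathrm{id}],\qquad V[T_k]\nearrow V:=V[\mathrm{id}]\quad\mbox{as }k\to\infty.
$$

\begin{lemma}\label{lem.DV}
The functions $D$ and $V/g(\theta)$ are integrable, and $D[U_k]\to0$ in $L^1$.
\end{lemma}

\begin{proof}
Let $y>y'$ and $a=T_k(y)-T_k(y')\in[0,y-y']$. By \eqref{2.mono} and (H3),
$$
 \frac{P(y)-P(y')}{\Lambda(\theta)}\,a\ge\frac c{g(\theta)}(a-1)_+a\ge\frac c{2g(\theta)}(a^2-1).
$$
Hence $V[T_k]/g(\theta)\le C(1+D[T_k])$. On the other hand, Lemma~\ref{lem.eff}, the Cauchy--Schwarz inequality, and \eqref{4.div} show that
$$
 \int_\Omega D[T_k]\,dx\le C\lim_{n\to\infty}\bigg(\int_\Omega\frac{(T_k(\rho_n)-\overline{T_k})^2}{g(\theta_n)}\,dx\bigg)^{1/2}=C\bigg(\int_\Omega\frac{V[T_k]}{g(\theta)}\,dx\bigg)^{1/2}.
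$$
Both integrals are therefore bounded uniformly in $k$, which proves the first claim.

We have $0\le U_k'\le C$ and $U_k=0$ on $[0,k]$. Thus $0\le D[U_k]\le CD$, and $D[U_k]\to0$ wherever $D<\infty$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Renormalized continuity equation}

\begin{lemma}\label{lem.ren}
The pair $(\rho,\vel)$ satisfies \eqref{w.ren}.
\end{lemma}

\begin{proof}
Let $k$ run through the powers of $4$. We have
$$
 0\le-T_k''(\rho_n)d_n\le C\frac{d_n}{\rho_n}1_{\{k\le\rho_n\le3k\}},
$$
and the intervals $[k,3k]$ are disjoint. By (A2) and a diagonal argument, $-T_k''(\rho_n)d_n$ converges weakly$^*$ to a measure $\mathfrak m_k$ on $\overline\Omega$, and $\sum_k\mathfrak m_k(\overline\Omega)<\infty$. Condition (A2) with $B=T_k$ and Lemma~\ref{lem.eff} give
$$
 \diver(\overline{T_k}\vel)=\overline{U_k}\diver\vel+D[U_k]+\mathfrak m_k\quad\mbox{in }\mathcal D'(\Omega).
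$$
Let $B$ be as in \eqref{w.ren} and $\varphi\in C_c^\infty(\Omega)$. We mollify this equation, multiply it by $\varphi$ and by $B'$ of the mollified $\overline{T_k}$, and use the commutator lemma (Appendix~\ref{app.aux}). This yields
$$
 |\Cc(\overline{T_k},\vel;B,\varphi)|\le C(B,\varphi)\Big(\big\|B'(\overline{T_k})\overline{U_k}\diver\vel\big\|_1+\|D[U_k]\|_1+\mathfrak m_k(\overline\Omega)\Big).
$$
As $k\to\infty$, we have $\overline{T_k}\to\rho$ and $\overline{U_k}\to0$ a.e. Since $0\le\overline{U_k}\le\overline{T_k}$ and $B'$ vanishes near infinity, $B'(\overline{T_k})\overline{U_k}$ is uniformly bounded. So the right-hand side tends to zero, and \eqref{w.ren} holds for compactly supported $\varphi$.

For general $\varphi$, we multiply by $\min\{1,(\mathrm{d}/\eps-1)_+\}$, where $\mathrm d=\operatorname{dist}(\cdot,\pa\Omega)$. The additional term is bounded by $C\int_{\{\mathrm d<2\eps\}}|\vel\cdot\na\mathrm d|/\mathrm d\,dx$. It tends to zero as $\eps\to0$ by Hardy's inequality, because $\vel\cdot\na\mathrm d$ has zero trace.
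\end{proof}

\subsection{Strong convergence of the densities}

\begin{lemma}\label{lem.strong}
It holds that $\vec\rho_n\to\vec\rho:=\vec R(\rho,\vec z,\theta)$ in $L^1$ and a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Let $f\in C^1$ be nondecreasing, with $f'$ compactly supported in $\R_+$. Choose $B$ with $B'(y)=-\int_y^\infty f'(a)a^{-1}da$. Then $B''\ge0$, and $yB'-B-f$ is constant. Lemma~\ref{lem.ren} and (A2) with $\varphi=1$ give
$$
 \int_\Omega f(\rho)\diver\vel\,dx=0,\qquad\limsup_{n\to\infty}\int_\Omega f(\rho_n)\diver\vel_n\,dx\le0.
$$
By uniform approximation, both relations hold for $f=T_k$. Together with Lemma~\ref{lem.eff}, they imply that
$$
 \int_\Omega D[T_k]\,dx\le\int_\Omega\big(T_k(\rho)-\overline{T_k}\big)\diver\vel\,dx.
$$
The integrand on the right tends to zero a.e.\ as $k\to\infty$. Moreover,
$$
 |T_k(\rho)-\overline{T_k}|\le\int|y-\rho|\,dY_x(y)\le V^{1/2},
$$
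and $V^{1/2}|\diver\vel|$ is integrable by Lemma~\ref{lem.DV} and \eqref{4.div}. We conclude that $D=0$ a.e. Since $P$ is strictly increasing, $Y_x$ is a Dirac mass for a.e.\ $x$. Thus $\rho_n\to\rho$ in $L^1$ and, for a subsequence, a.e. The continuity of $\vec R$ gives the claim.
\end{proof}

\subsection{Limit in the weak formulation}

All constitutive functions now converge a.e. By Lemma~\ref{lem.est3}, (H5), (H7), and Vitali's theorem, the sequences $\rho_{n,i}\vel_n$, $\rho_n\vel_n\otimes\vel_n$, $p_n$, $(\rho s)_n\vel_n$, and $\vec r_n$ converge in $L^1$, and so do the force terms. The coefficients $M_{ij}$ and $M_i/\theta$ are bounded in $L^{3+}$, while $\vec z_n$ and $\kappa(\theta_n)^{1/2}$ are bounded in $L^6$. Therefore $\St_n$, $\J_{n,i}$, $z_{n,i}\J_{n,i}$, and $\bm Q_n/\theta_n$ are bounded in $L^{1+}$, and Lemma~\ref{lem.egorov} identifies their weak limits.

The traces of $\vel_n$ and $\theta_n^{\beta/2}$ are bounded in $L^4(\pa\Omega)$. Since $2\beta>1$, both $|\vel_n|^2$ and $\theta_n$ converge in $L^1(\pa\Omega)$. This proves \eqref{1.int}, \eqref{w.mass}, \eqref{w.mom}, and \eqref{w.ener} for $\varphi=1$.

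The first three terms of $\Xi_n$ are squares of sequences that are bounded in $L^2$, and Lemma~\ref{lem.egorov} identifies the weak limits of these sequences. We use weak lower semicontinuity for them, and Fatou's lemma for $-\vec r_n\cdot\vec z_n$ and $\theta_0/\theta_n$. This gives \eqref{w.entr}. The integrability statements follow from \eqref{3.main}.

Let $\beta>1$ and let (H8) hold. By Lemma~\ref{lem.est3}, the fluxes $(\rho E)_n\vel_n$, $(p_n+\pi_n)\vel_n$, $\St_n\vel_n$, and $\bm Q_n$ are bounded in $L^{1+}$. For the last one, we write $\kappa\na\theta=(\kappa^{1/2}\theta)(\kappa^{1/2}\na\log\theta)$. Their limits are identified as before, and \eqref{w.ener} follows if $\bm f_n\to0$. Theorem~\ref{thm.comp} is proved. \qed

\section{The approximate scheme}\label{sec.scheme}

\subsection{Formulation of the approximate equations}

We fix an exponent $k\in(3,6)$, with $k<3\beta$ if $\beta>1$, and parameters $0<\delta<1/(2\overline\rho)$ and $\eps>0$. The unknown is
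$$
 (t,\vec z,\vel,w)\in X:=H^1(\Omega)\times W^{1,k}(\Omega;\R^N_0)\times H^1_{\bm\nu}\times W^{1,k}(\Omega).
$$
We set $\theta=e^w$ and define $\rho$, $\vec\rho$, and $\pi$ by \eqref{2.trunc}. Thus $\rho\le1/\delta$, and the additional pressure $\pi$ acts only where this bound is attained. Let $\bm m$ be the Helmholtz projection of $\rho\vel$ (Appendix~\ref{app.aux}).

For $\sigma\in[0,1]$ and $\theta^\sigma_0=\sigma\theta_0+1-\sigma$, we consider the equations
\begin{align}
 0&=\int_\Omega(\eps\na t-\sigma\rho\vel)\cdot\na\phi\,dx+\int_\Omega\big(\sigma(\rho-\overline\rho)+(1-\sigma)t\big)\,dx\int_\Omega\phi\,dx,\label{5.a}\\
 0&=\sum_i\int_\Omega\big(\delta|\na\vec z|^{k-2}\na z_i-\sigma(\rho_i\vel+\J_i)\big)\cdot\na\phi_i\,dx-\int_\Omega\vec r\cdot\vec\phi\,dx,\label{5.b}\\
 0&=\int_\Omega\big(\St-\sigma\vel\otimes\bm m-\sigma(p+\pi)\I\big):\na\bm u\,dx+\alpha_1\int_{\pa\Omega}\vel\cdot\bm u\,ds-\sigma\int_\Omega\rho\bm b\cdot\bm u\,dx,\label{5.c}\\
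 0&=\int_\Omega\big(\delta\theta|\na w|^{k-2}\na w-\sigma(\rho e\vel+\bm Q)\big)\cdot\na\phi_0\,dx+\alpha_2\int_{\pa\Omega}(\theta-\theta_0^\sigma)\phi_0\,ds\label{5.d}\\
 &\qquad-\int_\Omega\big(\St:\na\vel-\sigma(p+\pi)\diver\vel\big)\phi_0\,dx\nonumber
\end{align}
for all $(\phi,\vec\phi,\bm u,\phi_0)\in X$, where $(\vel\otimes\bm m):\na\bm u=\vel\cdot(\bm m\cdot\na)\bm u$. The approximate problem is the case $\sigma=1$.

\subsection{Entropy and energy balances}

Consider a solution and let $\varphi\in W^{1,\infty}(\Omega)$. The choice $\phi=1$ shows that
\begin{equation}\label{5.mass}
 \int_\Omega\big(\sigma(\rho-\overline\rho)+(1-\sigma)t\big)\,dx=0.
\end{equation}
We add \eqref{5.a}, \eqref{5.b}, and \eqref{5.d} with $\phi=t\varphi$, $\vec\phi=\vec z\varphi$, and $\phi_0=-\varphi/\theta$. The terms $\varphi\,\theta^{-1}M_i\na z_i\cdot\na w$ cancel. By \eqref{2.gibbs}, the convective and pressure terms add up to $\sigma$ times
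$$
 -\int_\Omega\Big(\varphi\diver(\Pc_\delta\vel)+\Big(\rho t+\vec\rho\cdot\vec z-\frac{\rho e}\theta\Big)\vel\cdot\na\varphi\Big)dx=\int_\Omega\rho s\vel\cdot\na\varphi\,dx.
$$
The chain rule applies because $\Pc_\delta$ has bounded derivatives when $(\vec z,w)$ is bounded. Let $\Xi_\sigma$ denote $\Xi$ with its first two terms multiplied by $\sigma$. We obtain
\begin{equation}\label{5.entr}
\begin{aligned}
 &\int_\Omega(\sigma\bm{\mathcal J}+\bm g)\cdot\na\varphi\,dx+\int_\Omega\big(\Xi_\sigma+\eps|\na t|^2+\delta|\na\vec z|^k+\delta|\na w|^k\big)\varphi\,dx\\
 &\qquad=\alpha_2\int_{\pa\Omega}\Big(1-\frac{\theta_0^\sigma}\theta\Big)\varphi\,ds,
\end{aligned}
\end{equation}
where
\begin{equation}\label{5.g}
 \bm g=\eps t\na t+\delta|\na\vec z|^{k-2}\sum_iz_i\na z_i-\delta|\na w|^{k-2}\na w.
\end{equation}

Next, we add \eqref{5.c} with $\bm u=\varphi\vel$ and \eqref{5.d} with $\phi_0=\varphi$. Since $\bm m\in L^6$ is solenoidal with zero normal trace, the result is
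\begin{equation}\label{5.ener}
\begin{aligned}
 &\int_\Omega\Big(\St\vel+\delta\theta|\na w|^{k-2}\na w-\sigma\Big(\frac{|\vel|^2}2\bm m+(\rho e+p+\pi)\vel+\bm Q\Big)\Big)\cdot\na\varphi\,dx\\
 &\qquad+\int_{\pa\Omega}\big(\alpha_1|\vel|^2+\alpha_2(\theta-\theta_0^\sigma)\big)\varphi\,ds=\sigma\int_\Omega\rho\bm b\cdot\vel\varphi\,dx.
\end{aligned}
\end{equation}

We take $\varphi=1$ in \eqref{5.entr} and \eqref{5.ener}, use $\rho\le1/\delta$, and argue as in Lemma~\ref{lem.est1}. This gives
\begin{gather}
 \eps\|\na t\|_2^2+\delta\|\na\vec z\|_k^k+\delta\|\na w\|_k^k\le C,\label{5.est1}\\
 \|\vel\|_{H^1}+\|\vec z\|_{W^{1,k}}+\|w\|_{W^{1,k}}\le C(\delta),\label{5.est2}
\end{gather}
with $C$ independent of $(\sigma,\eps,\delta)$ and $C(\delta)$ independent of $(\sigma,\eps)$.

\subsection{Existence of a solution to the approximate equations}

\begin{lemma}\label{lem.exapp}
System \eqref{5.a}--\eqref{5.d} with $\sigma=1$ has a solution in $X$.
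\end{lemma}

\begin{proof}
We define $\mathcal A_\sigma:X\to X^*$ by letting $\langle\mathcal A_\sigma(t,\vec z,\vel,w),(\phi,\vec\phi,\bm u,\psi)\rangle$ be the sum of the right-hand sides of \eqref{5.a}--\eqref{5.d} with $\phi_0=\psi/\theta$. The zeros of $\mathcal A_\sigma$ are exactly the solutions. The map $(\sigma,x)\mapsto\mathcal A_\sigma x$ is continuous and bounded on bounded sets. Indeed, $W^{1,k}(\Omega)\hookrightarrow C(\overline\Omega)$, so on bounded subsets of $X$ all constitutive coefficients are uniformly bounded and $\pi\le C(1+|t|)$. We verify the remaining assumptions of Lemma~\ref{lem.degree}.

\smallskip
\emph{Step 1: Condition $(S)_+$.} Let $\sigma_n\to\sigma$ and $x_n\rightharpoonup x$ in $X$. Then $\vec z_n$ and $w_n$ converge uniformly; $t_n$, $\pi_n$, $\vel_n$, and $\bm m_n$ converge in $L^4$; and the coefficients converge boundedly in measure. Consider $\langle\mathcal A_{\sigma_n}x_n,x_n-x\rangle$. All terms without a derivative of $x_n$ or without a derivative of $x_n-x$ tend to zero.

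In the remaining terms, we may subtract the same expression with the gradient of $x_n$ replaced by that of $x$ in the flux. The subtracted flux converges strongly, so the error is $o(1)$. The two terms containing $M_i$ then cancel, because of the factor $1/\theta$ in $\phi_0$. The terms containing $M_{ij}$ and $\kappa$ are nonnegative. By the uniform monotonicity of $\xi\mapsto|\xi|^{k-2}\xi$ and (H1),
\begin{align*}
 \langle\mathcal A_{\sigma_n}x_n,x_n-x\rangle+o(1)\ge c\big(&\|\na(t_n-t)\|_2^2+\|\na(\vec z_n-\vec z)\|_k^k\\
 &+\|\vel_n-\vel\|_{H^1}^2+\|\na(w_n-w)\|_k^k\big).
\end{align*}
This proves $(S)_+$.

\smallskip
\emph{Step 2: The zeros are bounded.} By \eqref{5.est1} and \eqref{5.est2}, only $\int_\Omega t\,dx$ remains to be estimated. Suppose that it tends to $+\infty$ along a sequence of zeros. Then $t\to\infty$ and $\rho\to1/\delta>\overline\rho$ in measure, contradicting \eqref{5.mass}. If it tends to $-\infty$, then $\rho\to0$ in measure, which also contradicts \eqref{5.mass}.

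\smallskip
\emph{Step 3: Deformation of $\mathcal A_0$.} For $\sigma=0$ and $\sigma'\in[0,1]$, we take $\phi_0=\theta^{-\sigma'}\psi$ and multiply the term $\St:\na\vel$ in \eqref{5.d} by $\sigma'$. This homotopy again satisfies $(S)_+$. Its only zero is $x=0$. Indeed, testing \eqref{5.a}--\eqref{5.c} with $(t,\vec z,\vel)$ shows that these functions vanish, and $\phi_0=w$ then gives
$$
 \delta\int_\Omega e^w|\na w|^kdx+\alpha_2\int_{\pa\Omega}(e^w-1)w\,ds=0,
$$
so $w=0$. The same computation shows that the operator for $\sigma'=0$ satisfies $\langle\mathcal Ax,x\rangle>0$ for $x\ne0$. We apply Lemma~\ref{lem.degree} to the concatenation of the two homotopies.
\end{proof}

\section{Removal of the regularization}\label{sec.limit}

From now on, $\sigma=1$. Then \eqref{5.mass} is the constraint \eqref{1.int}, so $|\{\pi>0\}|\le\delta\overline\rho|\Omega|$. Equation \eqref{5.a} means that $\bm m=\rho\vel-\eps\na t$.

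\subsection{The terms containing \texorpdfstring{$\eps$}{epsilon}}

\begin{lemma}\label{lem.eps}
For fixed $\delta$, we have $\|\eps\na t\|_3+\|\eps t\na t\|_1\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By \eqref{5.est2}, $\eps\na t=\rho\vel-\bm m$ is bounded in $L^6$. By \eqref{5.est1}, it tends to zero in $L^2$, hence in $L^3$. For the second term, it suffices to show that $\eps\|t\|_2^2\to0$.

Equation \eqref{5.c} and the Ne\v{c}as inequality bound $\pi$ minus its mean value in $L^2$. Since $\pi$ vanishes on half of $\Omega$, we get $\|t_+\|_2\le C(\delta)(1+\|\pi\|_2)\le C(\delta)$.

For the negative part, let $t_L=\min\{t,-L\}$, and denote the quantities evaluated at $(t_L,\vec z,\theta)$ by the subscript $L$. We test \eqref{5.a} with $t_L$ and use \eqref{2.gibbs}:
$$
 \eps\|\na t_L\|_2^2=\int_\Omega\rho_L\vel\cdot\na t_L\,dx=-\int_\Omega\Big(\Pc_{\delta,L}\diver\vel+\sum_i\rho_{i,L}\vel\cdot\na z_i+\frac{(\rho e)_L}\theta\vel\cdot\na w\Big)dx.
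$$
The pair $(\vec z,w)$ stays in a compact set independent of $\eps$. By Lemma~\ref{lem.var}, the right-hand side is therefore at most $\eta(L)$, where $\eta(L)\to0$ as $L\to\infty$ independently of $\eps$. For large $L$, we have $\rho\le\overline\rho/2$ on $\{t\le-L\}$, so $|\{t>-L\}|\ge\delta\overline\rho|\Omega|/2$. The Poincar\'e inequality gives $\eps\|t_L+L\|_2^2\le C(\delta)\eta(L)$. Consequently, $\limsup_{\eps\to0}\eps\|t\|_2^2\le C(\delta)\eta(L)$, and we let $L\to\infty$.
\end{proof}

Let $B$ be as in (A2), and let $\delta$ be so small that $B''$ is supported in $(\delta,1/\delta)$. Then $B'(\rho)=B'(\varrho(t,\vec z,\theta))\in H^1(\Omega)$. We test \eqref{5.a} with $B'(\rho)\varphi$ and integrate by parts to find that
$$
 \Cc(\rho,\vel;B,\varphi)=\eps\int_\Omega\na t\cdot\na(B'(\rho)\varphi)\,dx.
$$
On $\{\delta\le\rho<1/\delta\}$, the derivatives of $\varrho$ with respect to $(\vec z,w)$ are bounded by $C(\delta)$. Set
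$$
 d=\eps\,\pa_t\varrho\,|\na t|^2\,1_{\{\rho<1/\delta\}}\ge0.
$$
By \eqref{5.est1} and \eqref{5.est2},
\begin{equation}\label{6.ren}
 \Big|\Cc(\rho,\vel;B,\varphi)-\int_\Omega B''(\rho)\,d\,\varphi\,dx\Big|\le C(B,\varphi)\,C_1(\delta)\sqrt\eps.
\end{equation}
This estimate is unchanged if we set $d=0$ on $\{\rho<\delta\}$, which ensures that $d\in L^1(\Omega)$. Lemma~\ref{lem.var}(i) gives
\begin{equation}\label{6.d}
 \int_{\{\rho\ge1\}}\frac d\rho\,dx\le C\eps\|\na t\|_2^2\le C.
\end{equation}

\subsection{Proof of Theorem \ref{thm.ex}}

Let $\delta=\delta_n\to0$. By Lemmata~\ref{lem.exapp} and~\ref{lem.eps}, we can choose $\eps=\eps_n$ and a solution such that
$$
 \|\eps\na t\|_3+\|\eps t\na t\|_1+C_1(\delta)\sqrt\eps\le\delta.
$$
We claim that these solutions form an approximating sequence. Condition (A2) follows from \eqref{6.ren} and \eqref{6.d}.

To obtain the mass balance for a general $\vec\phi$, we add \eqref{5.a}, tested with $\vec1\cdot\vec\phi/N$, and \eqref{5.b}, tested with $\Pi\vec\phi$. The other three relations in (A1) are \eqref{5.c}, \eqref{5.ener}, and \eqref{5.entr}. The error terms are $\bm g$ from \eqref{5.g} and
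$$
 \bm j_i=\frac\eps N\na t+\delta|\na\vec z|^{k-2}\na z_i,\quad\mathbb G=\vel\otimes\eps\na t,\quad\bm f=\frac{|\vel|^2}2\eps\na t+\delta\theta|\na w|^{k-2}\na w.
$$
By \eqref{5.est1}, the $L^{k'}$ norms of $\delta|\na\vec z|^{k-1}$ and $\delta|\na w|^{k-1}$ are at most $C\delta^{1/k}$. By \eqref{5.entr}, $\vec z$ is bounded in $H^1\hookrightarrow L^k$. Hence $\bm j_i,\bm g\to0$ in $L^1$, and $\sum_i\bm j_i=\eps\na t\to0$ in $L^2$. Since $\|\mathbb G\|_2\le C(\delta)\|\eps\na t\|_3$ by \eqref{5.est2}, we may choose $\eps_n$ so small that also $\|\mathbb G\|_2\le\delta$. This proves the claim.

The estimates of Section~\ref{sec.est} now apply. If $\beta>1$, they bound $\vel$ in $L^6$ and $\theta$ in $L^{3\beta}\hookrightarrow L^k$, so $\bm f\to0$ in $L^1$. Theorem~\ref{thm.comp} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm.iso}}

We take $N=1$, $\theta\equiv1$, and $h=\rho\log\rho$, and we keep only equations \eqref{5.a} and \eqref{5.c}. Testing them with $(t,\vel)$ and using $\na(p+\pi)=\rho\na t$ gives
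\begin{equation}\label{6.iso}
 \eps\|\na t\|_2^2+\int_\Omega\St:\na\vel\,dx+\alpha_1\int_{\pa\Omega}|\vel|^2ds=\sigma\int_\Omega\rho\bm b\cdot\vel\,dx.
\end{equation}
This identity replaces \eqref{5.entr} and \eqref{5.ener}. It bounds $\eps\|\na t\|_2^2+\|\vel\|_{H^1}$ by $C(\delta)$, which is all that Lemma~\ref{lem.exapp}, Lemma~\ref{lem.eps}, and \eqref{6.ren} require. We choose $\eps_n$ as above.

Identity \eqref{6.iso} also gives $\|\vel\|_{H^1}+\|\St\|_2\le CK^{1/4}$. Hence the proof of Lemma~\ref{lem.est2} applies with $q=2$, $\gamma_*=5/6$, $\tau_*=2$, and $\gamma=1$. In particular, $K\le C$, so \eqref{6.iso} yields \eqref{6.d} with a constant independent of $\delta$. Lemmata~\ref{lem.eff}--\ref{lem.strong} use only these bounds, (A2), and the mass and momentum balances. They give \eqref{w.ren} and $\rho_n\to\rho$ a.e., and we pass to the limit in the two balances as before. \qed

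\section{Concentration of mass}\label{sec.cex}

We prove Theorem~\ref{thm.cex}. The flow consists of nested spherical shells, each acting as a heat pump that cools the region inside it. The center becomes so cold that a small force can hold a unit mass there. We first solve the mass and internal energy balances, and then define the force by \eqref{1.mom}.

Let $a=\beta_0$. We choose $k\in(1,3/2)$ and $d\in(5/2,3)$ such that
$$
 ak<1,\qquad d(1-\gamma)>1.
$$
We take $\rho_i=\rho/N$, so that $\vec z$, $\J_i$, and $r_i$ vanish. Our temperatures will satisfy $\theta\le1$, so the viscosities are constant and $\kappa=\theta^{-a}$. With $\bm m=\rho\vel$, and given \eqref{1.mom}, equations \eqref{1.mass} and \eqref{1.ener} reduce to $\diver\bm m=0$ and
\begin{equation}\label{7.heat}
 \mathcal L\theta:=\theta\,\bm m\cdot\na(c_W\log\theta-\log\rho)-\diver(\theta^{-a}\na\theta)=\St:\na\vel.
\end{equation}

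\smallskip
\emph{Step 1: One shell.} Let $r=|x|=e^t$ with $0\le t\le T$, where $T$ is large. A dot denotes $d/dt$. Take $\eta\in C_c^\infty(0,T)$ with $0\le\eta\le1$ and $\eta=1$ on $[1,T-1]$. Fix $0\le\xi\in C_c^\infty(1,2)$ with integral one. Put
$$
 u=-\tfrac12(1-\eta^3)+A\xi,\qquad\vartheta=\exp\int_0^tu,\qquad F=r\vartheta^{-a},
$$
where $A\in[kT,kT+1]$ is determined by $\int_0^Tu=kT$. Then $\dot F=(1-au)F$.

On $[1,2]$, we have $0\le F(u^2+au/2)\le CT^2$. On $[T-2,T-1]$, we have $F\ge ce^{(1-ak)T}$. For large $T$, there is therefore a function $0\le Z_1\in C_c^\infty(1,T-1)$ with
$$
 \dot Z_1=F(u^2+au/2)\quad\mbox{on }[1,2],\qquad\dot Z_1\ge-F/4\quad\mbox{on }[2,T-1].
$$
Since $u=0$ on $[2,T-1]$ and $-1/2\le u\le0$ outside $[1,T-1]$, the function $Z=F/2+Z_1$ satisfies
\begin{equation}\label{7.Z}
 \dot Z\ge F\big(u^2+\tfrac14\big)\quad\mbox{on }[0,T].
\end{equation}
Moreover, $Z+Fu=\eta^3(F/2+Z_1+AF\xi)$. Hence $\psi=(3(Z+Fu))^{1/3}$ is smooth and compactly supported in $(0,T)$. Define
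$$
 \Psi(x)=\psi\,\frac x{|x|},\qquad\bm m=\na\Psi_1\times\na\Psi_2.
$$
Then $\diver\bm m=0$ and $\bm m\cdot\na\Psi_3=\det\na\Psi=r^{-3}\frac d{dt}(Z+Fu)$.

We choose a smooth $\rho>0$ that equals $\vartheta^{c_W}e^{-\Psi_3}$ near the support of $\Psi$, equals $1$ near $t=0$, and equals $e^{-dT}$ near $t=T$. Since $\diver(\vartheta^{-a}\na\vartheta)=\vartheta r^{-3}(\frac d{dt}(Fu)+Fu^2)$, inequality \eqref{7.Z} gives
\begin{equation}\label{7.super}
 \mathcal L\vartheta=\vartheta r^{-3}(\dot Z-Fu^2)\ge\frac{\vartheta^{1-a}}{4r^2}.
\end{equation}

\smallskip
\emph{Step 2: A supersolution.} With $R=e^T$, we extend these functions smoothly to $\R^3\setminus\{0\}$ by
$$
 \vartheta(Rx)=R^k\vartheta(x),\quad\bm m(Rx)=R^{-1-ak}\bm m(x),\quad\rho(Rx)=R^{-d}\rho(x).
$$
Inequality \eqref{7.super} is preserved, so $\mathcal L\vartheta\ge cr^{k-ak-2}$. The velocity $\vel=\bm m/\rho$ satisfies $|\na^j\vel|\le C_jr^{d-1-ak-j}$. Since $2(d-2-ak)>k-ak-2$, there is a radius $r_*=R^{-n_*}<1/2$ such that $\vartheta\le1$ and $\mathcal L\vartheta\ge\St:\na\vel$ for $0<r\le r_*$.

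For $r\ge r_*$, we redefine $\bm m=0$, $\rho=r_*^{-d}$, and $\vartheta=r_*^k(r_*/r)^{1/2}$. This continuation is smooth, and $\mathcal L\vartheta\ge0$ there because $\vartheta^{1-a}$ is superharmonic. We fix $\theta_0=\frac12\vartheta|_{\pa\Omega}$ and choose $\alpha_2$ so large that
$$
 \vartheta^{-a}\pa_{\bm\nu}\vartheta+\alpha_2(\vartheta-\theta_0)\ge0\quad\mbox{on }\pa\Omega.
$$

For large $n$, we modify the functions in the ball $r<r_n=R^{-n}$ only, setting there
$$
 \bm m_n=0,\qquad\vartheta_n=r_n^k,\qquad\rho_n=r_n^{-d}\exp\big(A_n\chi(x/r_n)\big).
$$
Here $\chi\in C_c^\infty(B_1)$, $0\le\chi\le1$, and $\chi=1$ on $B_{1/2}$. We choose $A_n$ such that $\int_\Omega\rho_n\,dx=1+\int_\Omega\rho\,dx=:\overline\rho|\Omega|$. This is possible because $d<3$, and $0\le A_n\le C|\log r_n|$. The functions $\rho_n$ and $\vel_n=\bm m_n/\rho_n$ are smooth, and $\rho_n\rightharpoonup^*\rho+\delta_0$. The radial derivative of $\vartheta_n$ jumps downward at $r=r_n$. Hence $\vartheta_n$ is a weak supersolution to \eqref{7.heat} and \eqref{1.bc} with the coefficients $(\rho_n,\bm m_n)$.

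\smallskip
\emph{Step 3: The temperature.} Let $\Theta(y)=((1-a)y)^{1/(1-a)}$, which is $C^1$ on $[0,\infty)$. For $\theta=\Theta(y)$, the problem becomes
\begin{equation}\label{7.y}
\begin{aligned}
 -\Delta y&=\St_n:\na\vel_n-c_W\diver(\Theta(y)\bm m_n)+\Theta(y)\,\bm m_n\cdot\na\log\rho_n&&\mbox{in }\Omega,\\
 \pa_{\bm\nu}y&=\alpha_2(\theta_0-\Theta(y))&&\mbox{on }\pa\Omega.
\end{aligned}
\end{equation}
It has the subsolution $0$ and the supersolution $\overline y=\Theta^{-1}(\vartheta_n)$. We replace $y$ on the right-hand sides by $\widehat y=\min\{y_+,\overline y\}$ and add $y-\widehat y$ to $-\Delta y$. Schauder's theorem in $C(\overline\Omega)$ gives a solution $y_n$ to this modified problem. Testing with $(y_n-\overline y)_+$ and $(y_n)_-$ shows that $0\le y_n\le\overline y$, so $y_n$ solves \eqref{7.y}.

We may regard \eqref{7.y} as a linear equation for $y_n$ with bounded coefficients and a nonnegative source. The strong maximum principle and the boundary condition give $y_n>0$ in $\overline\Omega$. By elliptic regularity, $\theta_n=\Theta(y_n)\le\vartheta_n\le1$ is smooth.

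Let $\langle x\rangle=\max\{|x|,r_n\}$. In the linear equation, the drift is bounded by $C\theta_n^a|\bm m_n|\le C\langle x\rangle^{-1}$, the potential by $C\langle x\rangle^{-2}$, and the source by $C\langle x\rangle^{k-ak-2}$. Also, $y_n\le C\langle x\rangle^{k-ak}$. The interior gradient estimate on the ball of radius $\langle x\rangle/2$ around $x$ gives $|\na y_n|\le C\langle x\rangle^{k-ak-1}$. Thus
$$
 \theta_n\le C\langle x\rangle^k,\qquad|\na\theta_n|\le C\langle x\rangle^{k-1}\qquad\mbox{for }|x|\le r_*.
$$

\smallskip
\emph{Step 4: The force.} The momentum balance holds with
$$
 \bm b_n=\vel_n\cdot\na\vel_n-\frac{\diver\St_n}{\rho_n}+\na\theta_n+\big(\theta_n+\gamma\rho_n^{\gamma-1}\big)\na\log\rho_n.
$$
Condition \eqref{1.slip} is satisfied since $\vel_n=0$ near $\pa\Omega$. For $|x|\le r_*$, the above estimates give
$$
 |\bm b_n|\le C\langle x\rangle^{2d-3-2ak}+C\big(\langle x\rangle^{k-1}+\langle x\rangle^{d(1-\gamma)-1}\big)|\log\langle x\rangle|,
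$$
and all three exponents are positive. On compact subsets of $\overline\Omega\setminus\{0\}$, the functions $\rho_n$ and $\vel_n$ are eventually independent of $n$, and $(y_n)$ is bounded in $C^{1,1/2}$. Therefore a subsequence of $(\bm b_n)$ converges uniformly on $\overline\Omega$. This proves Theorem~\ref{thm.cex}. \qed

\appendix

\section{Standard tools}\label{app.aux}

Let $\Omega\subset\R^3$ be a bounded $C^2$ domain and $1<\ell<\infty$. We have used the following known results.

\emph{Ne\v{c}as inequality and Helmholtz projection} \cite[Chapter III]{Gal}. For $f\in L^\ell(\Omega)$ with zero mean, $\|f\|_\ell\le C\|\na f\|_{W^{-1,\ell}}$. Every $\bm F\in L^\ell(\Omega;\R^3)$ has a unique decomposition $\bm F=\bm m+\na f$ with $f\in W^{1,\ell}(\Omega)$ and $\int_\Omega\bm m\cdot\na\phi\,dx=0$ for all $\phi\in W^{1,\ell'}(\Omega)$. Moreover, $\|\bm m\|_\ell\le C\|\bm F\|_\ell$.

\emph{Korn inequality} \cite{Dai}. With $\mathbb D_0(\bm u)=\mathbb D(\bm u)-\frac13\diver\bm u\,\I$, we have $\|\bm u\|_{H^1}\le C(\|\mathbb D_0(\bm u)\|_2+\|\bm u\|_2)$. If $\mathbb D_0(\bm u)=0$ and $\bm u=0$ on $\pa\Omega$, an integration by parts gives $\bm u=0$. The usual compactness argument therefore proves the inequality in (H1) for $\alpha_1>0$. It also proves it for $\alpha_1=0$ if no nonzero field with $\mathbb D_0(\bm u)=0$ is tangent to $\pa\Omega$.

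\emph{Equilibrium measure} \cite[Chapter II]{Lan}. A compact set $\Gamma\subset\R^3$ carries a measure $\mathfrak m\ge0$ such that $|\cdot|^{-1}*\mathfrak m\le1$ in $\R^3$, with equality a.e.\ on $\Gamma$, and
$$
 4\pi\,\mathfrak m(\Gamma)=\inf\Big\{\int_{\R^3}|\na f|^2dx:\ f\in C_c^\infty(\R^3),\ f\ge1\mbox{ on }\Gamma\Big\}.
$$

\emph{Commutator lemma} \cite[Lemma II.1]{DiLi}. If $f\in L^\infty$, $\vel\in H^1$, and $\eta_\eps$ is a standard mollifier, then $\eta_\eps*\diver(f\vel)-\diver((\eta_\eps*f)\vel)\to0$ in $L^1_{\rm loc}$.

\emph{Young measures} \cite{Bal}. A sequence $(\rho_n)$ that is bounded in $L^1$ has a subsequence generating probability measures $Y_x$ with the following property. If $a_n\to a$ a.e., $F$ is continuous, and $F(\rho_n,a_n)$ is equi-integrable, then $F(\rho_n,a_n)\rightharpoonup\int F(y,a(x))\,dY_x(y)$ in $L^1$. If $Y_x$ is a Dirac mass for a.e.\ $x$, the subsequence converges in measure.

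\begin{lemma}\label{lem.egorov}
Let $f_n\rightharpoonup f$ in $L^1(\Omega)$ and $a_n\to a$ a.e., with $a$ finite a.e. If $(a_nf_n)$ is bounded in $L^\ell(\Omega)$, then $a_nf_n\rightharpoonup af$ in $L^\ell(\Omega)$.
\end{lemma}

\begin{proof}
By Egorov's theorem, outside a set of arbitrarily small measure, $a$ is bounded and $a_n\to a$ uniformly. There, every weak limit point of $(a_nf_n)$ equals $af$.
\end{proof}

The last lemma follows from the homotopy invariance of the Browder--Skrypnik degree \cite{Bro,Skr}.

\begin{lemma}\label{lem.degree}
Let $X$ be a separable reflexive Banach space, and let $\mathcal A:[0,1]\times X\to X^*$ be continuous and bounded on bounded sets. Assume condition $(S)_+$: if $\sigma_n\to\sigma$, $x_n\rightharpoonup x$, and $\limsup_n\langle\mathcal A(\sigma_n,x_n),x_n-x\rangle\le0$, then $x_n\to x$. If the set of zeros of $\mathcal A$ is bounded and $\langle\mathcal A(0,x),x\rangle>0$ for $x\ne0$, then $\mathcal A(1,\cdot)$ has a zero.
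\end{lemma}

\section{Example for the free energy}\label{app.energy}

We verify the statements of Remark~\ref{rem.energy}. For \eqref{1.fe},
$$
 \vec x\cdot\na_{\vec\rho}^2h\,\vec x=\theta\sum_i\frac{x_i^2}{m_i\rho_i}+\gamma(\vec c\cdot\vec\rho)^{\gamma-2}(\vec c\cdot\vec x)^2,\qquad p=\theta\sum_in_i+(\vec c\cdot\vec\rho)^\gamma,
$$
where the last term of $p$ is absent if $\gamma=0$. The function $h$ is superlinear in $\vec\rho$, and its derivative in the direction $\vec1$ is $-\infty$ at the boundary of $\R_+^N$. Hence $\vec\mu\cdot\vec\rho-h$ has an interior maximum for every $\vec\mu$, that is, $\na_{\vec\rho}h$ is onto. The limits at $\rho=0$ and \eqref{1.pbound} are clear.

The first term of the Hessian is at least $c\theta(\vec1\cdot\vec x)^2/\rho$. This gives \eqref{1.conv} if $\liminf_{\theta\to0}\lambda_2>0$, since then $(1+\theta)/g\le C\theta$. If $\gamma\ge1$ and the $c_i$ are equal, the second term is at least $c(\vec1\cdot\vec x)^2/\rho$ for $\rho\ge1$, and \eqref{1.conv} holds for every $\lambda_2\ge0$.

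Next, we have
$$
 |\rho e|\le C\big(1+p+\rho\log(2+\rho)\big),\qquad|\rho s|\le C\big(1+\rho\log(2+\rho)+\rho|\log\theta|\big).
$$
Assume \eqref{1.range}. The pointwise inequalities in Step 2 of Lemma~\ref{lem.est2} and Young's inequality give an $\eta>0$ such that $\rho^{1+\eta}\le C\G$ for all small $\zeta$. Therefore $\rho\log(2+\rho)\le C(\rho\G)^{1/2}\le C\Hc$, which proves the bound for $\rho e$.

It remains to show that $\rho|\log\theta|\le C\Hc$. With $\tau=\tau_*-\zeta$, this follows from $\rho|\log\theta|^2\le C\omega^\tau\G$. If $\theta\ge1$ or $\beta_0>0$, then $|\log\theta|^2\le C\omega^\tau$, and we are done. The same argument covers the variant with $\log(1+\theta)$. Otherwise, it suffices to prove that $\rho\,\omega^{2-\tau}\le C\G$. If $\beta\ge2$, then $2-\tau=\zeta$, and Young's inequality gives the claim for small $\zeta$. If $\gamma\ge1$, then
$$
 \G\ge\big((1+p)\omega^\tau\big)^{1/\gamma}\big(\omega^{6-\zeta}\big)^{1-1/\gamma}\ge c\rho\,\omega^{\tau/\gamma+(6-\zeta)(1-1/\gamma)}.
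$$
The last exponent exceeds $2-\tau$ for small $\zeta$ if $\tau_*(\gamma+1)>6-4\gamma$. This holds when $\beta>(2\gamma+2)/(7\gamma-3)$.

\end{document}
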